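\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\laa}{\mathfrak{a}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
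\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Matrix-valued multiplicities]{Heckman-Opdam Polynomials of Arbitrary Spin:\\ matrix-valued multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theory of Heckman and Opdam from scalar to matrix-valued root multiplicities. For every reduced root system we characterize, by explicit relations in rank two, all matrix couplings for which the Calogero-Moser-Sutherland operator is completely integrable. For multiplicities $k+J$, with $k>0$ scalar and $J$ a matrix of non-negative integral spins, we determine the full algebra of invariant differential operators, construct the vector-valued Jacobi polynomials, compute their norms and prove that they span a free module over the invariants. The polynomials that come from graded Hecke algebras are the case of spin at most one. As an application we deform the spherical functions of type $S^{\ell}(\C^{n+1})$ on $\SU(n+1)\times\SU(n+1)$ to all $k>0$, for every $n$ and $\ell$. We also find families of higher spin with free parameters for all exceptional root systems.
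\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $R$ be a reduced root system that spans a Euclidean space $\laa$ of dimension $n$. We identify $\laa$ with its dual and put $\lah=\laa\otimes\C$. Write $W$ for the Weyl group and $P$, $Q$ for the weight and root lattices. A choice of positive roots $R_{+}$ determines the dominant weights $P_{+}$ and the cone $Q_{+}$, and $\mu\preceq\lambda$ means $\lambda-\mu\in Q_{+}$. We view the elements $e^{\lambda}$ of $\C[P]$ as functions on $\lah$ and on the torus $\bbT=i\laa/2\pi iQ^{\vee}$. Given a finite dimensional complex vector space $E$ and couplings $C_{\alpha}=C_{-\alpha}\in\End(E)$, consider
\begin{equation}\label{eq:L}
L=\Delta-V,\qquad V=\sum_{\alpha\in R_{+}}(\alpha,\alpha)\,C_{\alpha}\,u(\alpha),\qquad u(z)=(e^{z/2}-e^{-z/2})^{-2}.
\end{equation}
If $E=\C$ and $C_{\alpha}=k_{\alpha}(k_{\alpha}-1)$ with $k$ invariant under $W$, then $L$ is one of $n$ independent commuting operators, whose joint eigenfunctions give the Jacobi polynomials $P(\lambda,k)$ of Heckman and Opdam \cite{HS}. In this paper we determine for which matrices $C_{\alpha}$ such commuting operators exist, and we develop the corresponding theory of orthogonal polynomials.

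The first question is settled by Theorem \ref{thm:int}, without any assumption on the matrices. The operator $L$ is completely integrable if and only if the couplings satisfy at most four explicit relations for each root string. If $R$ is simply laced, these say that $C_{\alpha}$ and $C_{\beta}$ commute for orthogonal roots and that
$$[C_{\alpha},C_{\beta}+C_{\gamma}]=0,\qquad [C_{\alpha},[C_{\alpha},C_{\beta}-C_{\gamma}]]=2\{C_{\alpha},C_{\beta}-C_{\gamma}\}$$
whenever $\alpha+\beta+\gamma=0$, where $\{\cdot,\cdot\}$ is the anticommutator.

To obtain orthogonal polynomials we take $C_{\alpha}=(k_{\alpha}+J_{\alpha})(k_{\alpha}+J_{\alpha}-1)$. Here $k>0$ is a scalar multiplicity and the \emph{spins} $J_{\alpha}$ are Hermitian matrices with eigenvalues in $\Z_{\ge0}$, equivariant for a representation of $W$ in which $s_{\alpha}$ acts by $(-1)^{J_{\alpha}}$. If $L$ is integrable we call $(k,J)$ a \emph{matrix multiplicity}. The theory is then governed by the rational matrix functions
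\begin{equation}\label{eq:A}
A_{\alpha}(\xi)=\prod_{0\le r<J_{\alpha}}\frac{(\xi,\alpha^{\vee})-k_{\alpha}-r}{(\xi,\alpha^{\vee})+k_{\alpha}+r},
\end{equation}
defined on each eigenspace of $J_{\alpha}$. They satisfy the Yang-Baxter equations, and they describe all $W$-invariant differential operators that commute with $L$ (Theorem \ref{thm:HC}). Let $A$ be their ordered product over $R_{+}$ and let $\delta_{k}$ be the usual weight on $\bbT$. We construct $\End(E)$-valued Laurent polynomials $\bP(\lambda)$, $\lambda\in P_{+}$, whose columns are a complete set of joint eigenfunctions, and we prove the norm formula
$$\int_{\bbT}\bP(\lambda)^{*}\bP(\lambda)\,\delta_{k}=A(\lambda+\rho)\int_{\bbT}|P(\lambda,k)|^{2}\,\delta_{k},\qquad \rho=\tfrac12\sum_{\alpha\in R_{+}}k_{\alpha}\alpha$$
(Theorem \ref{thm:poly}). The columns span a free $\C[P]^{W}$-module of rank $\dim E$ (Theorem \ref{thm:free}). Thus every matrix multiplicity yields orthogonal polynomials in $n$ variables for a matrix weight.

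There are two applications. The first concerns the matrix-valued orthogonal polynomials of size $\binom{n+\ell}{\ell}$ that Koelink, van Pruijssen and Rom\'an \cite{KPR} attached to the group $\SU(n+1)\times\SU(n+1)$. In \cite[\S1.3]{KPR} they raise the problem of extending these polynomials to general parameters, as was done for $n=1$ in \cite{KRR}. We give such an extension for all $n$, all $\ell$ and all $k>0$, together with a commutative algebra of differential operators that determines each polynomial up to a scalar. The second application transfers these examples to the other classical root systems and to $F_{4}$ and $G_{2}$, and gives a further family of spin two for every simply laced root system. In all these examples at least one parameter is free.

Two general sources of integrable couplings were known. Graded Hecke algebras give $C_{\alpha}=k_{\alpha}(k_{\alpha}-s_{\alpha})$ for any representation of $W$ \cite{Ch,Op}. This is the case of spin at most one: $k$ is free, but each root system has only finitely many irreducible examples. For $E=\C[W/W_{I}]$, with $W_{I}$ parabolic, the polynomials were introduced by van Pruijssen \cite{vP}, whose paper is our starting point. There freeness is Steinberg's theorem \cite{St}, and the norms of the $q$-analogs were found by Schl\"osser \cite{Sch}. Representations of Lie groups give arbitrary spin \cite{EFK,ES,KPR}, but for compact groups $k$ is tied to the dimensions of the root spaces. In that setting the $A_{\alpha}$ are known as intertwining operators \cite{Ko} or as the dynamical Weyl group \cite{EV}, relatives of Theorem \ref{thm:HC} appear in \cite{KNV,Oda}, and freeness goes back to Kostant and Rallis \cite{KR}.

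Our proofs use neither Dunkl operators nor a group. We conjugate $L$ to $\Delta$ by a formal pseudodifferential operator, as in the dressing method for the KdV equation. The relations that make this possible are a matrix version, for arbitrary exponents, of the locus conditions of \cite{DG,CFV}. The closest earlier results known to us are those of Chalykh, Goncharenko and Veselov \cite{CGV} on rational matrix potentials with integral exponents, and those of Berest and Chalykh \cite{BC} on rational scalar potentials. Necessary conditions in the scalar case were given by Taniguchi \cite{Ta}. We do not treat non-reduced root systems, nor those spherical functions whose Casimir operator cannot be brought to the form \eqref{eq:L}.

In Section \ref{s:dress} we construct the dressing operator, first near a wall and then globally. Section \ref{s:int} contains the integrability criterion. Matrix multiplicities and their algebras of differential operators are the subject of Section \ref{s:mult}. The Jacobi polynomials are constructed in Section \ref{s:jacobi} and freeness is proved in Section \ref{s:free}. The two applications follow in Sections \ref{s:AppI} and \ref{s:AppII}.

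\section{Dressing operators}\label{s:dress}

Let $\cO$ be the algebra generated by $\C[P]$ and the functions $(1-e^{-\alpha})^{-1}$. Its elements have poles only on the \emph{walls} $\{x\in\lah\mid(\alpha,x)=2\pi ij\}$, $j\in\Z$. A point of a wall is \emph{generic} if it lies on no other wall. Unless stated otherwise, differential operators have coefficients in $\cO\otimes\End(E)$.

Let $S=\C[\lah]$, written in a variable $\xi$, and put $\xi_{\alpha}=(\xi,\alpha^{\vee})$. Let $\cS_{d}$ be the part of degree $d\in\Z$ of $S[\xi_{\alpha}^{-1}:\alpha\in R]\otimes\End(E)$. For an algebra $\mathcal F$ of functions of $x$ that is closed under differentiation, $\Psi(\mathcal F)$ denotes the associative algebra of formal symbols $a=\sum_{d\le d_{0}}a_{d}$, $a_{d}\in\mathcal F\otimes\cS_{d}$, with product
$$ab=\sum_{\gamma\in\Z_{\ge0}^{n}}\frac{1}{\gamma!}\,(\del_{\xi}^{\gamma}a)(\del_{x}^{\gamma}b)$$
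in orthonormal coordinates. The differential operators are the symbols that are polynomial in $\xi$, and $\Delta=(\xi,\xi)$. A \emph{dressing operator} is a symbol $1+a_{-1}+a_{-2}+\cdots$; it is invertible. With $\nabla=\sum_{i}\xi_{i}\del_{x_{i}}$ we have
\begin{equation}\label{eq:comm}
[\Delta,a]_{d}=2\nabla a_{d-1}+\Delta_{x}a_{d}.
\end{equation}

At a generic point of a wall of $\alpha$ we use orthonormal affine coordinates $(y,t)$ centered at that point, with $t$ in the direction of $\alpha$. The symbol of $\del_{t}$ is $\tau=(\xi,\alpha)/|\alpha|$. A \emph{local symbol} has terms $a_{d}\in\cS_{d}[[y,t]][t^{-1}]$, and it is \emph{regular} if no negative powers of $t$ occur. Since $\nabla$ is $\tau\del_{t}$ plus a derivative in $y$, and $\tau$ is invertible, we have the following.
\begin{itemize}
\item[(N1)] Every regular term is of the form $\nabla g$ with $g$ regular.
\item[(N2)] The operator $\nabla$ raises the order of a pole in $t$ by exactly one. So if $\nabla g$ has at most a simple pole, then $g$ and $\nabla g$ are regular.
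\item[(N3)] If $[\Delta,a]$ has order at most $e$, then $a_{d}$ is regular for all $d\ge e$.
\end{itemize}
Here (N3) follows from \eqref{eq:comm} and (N2) by descending induction.

For $m\ge0$ define a polynomial $\Theta_{m}$ in two variables by
\begin{equation}\label{eq:Theta}
\Theta_{m}\bigl(z,s(s-1)\bigr)=\prod_{i=0}^{m}\bigl((s+m-2i)(s+m-2i-1)-z\bigr).
\end{equation}
This is possible because the right side is invariant under $s\mapsto1-s$. For $C,X\in\End(E)$ we write $\Theta_{m}(C)X$ for the result of applying $\Theta_{m}$ to $X$, where the first variable acts as left and the second as right multiplication by $C$. For example,
$$\Theta_{0}(C)X=[X,C],\qquad\Theta_{1}(C)X=[C,[C,X]]-2\{C,X\}.$$

\begin{lemma}\label{lem:bessel}
Let $B=\del_{t}^{2}-Ct^{-2}$. There is a dressing operator $b=\sum_{j\ge0}b_{j}t^{-j}\tau^{-j}$, with $b_{j}\in\End(E)$, such that $Bb=b\,\del_{t}^{2}$. For $X\in\End(E)$ and $m\ge0$ we have
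$$b^{-1}Xt^{m}b=\sum_{j\ge0}Y_{j}t^{m-j}\tau^{-j},\qquad Y_{m+1}=c\,\Theta_{m}(C)X,$$
where $c\ne0$ depends only on $m$. If $\Theta_{m}(C)X=0$, then this symbol is regular.
\end{lemma}

\begin{proof}
Take $b_{0}=1$ and $2(j+1)b_{j+1}=(j(j+1)-C)b_{j}$. The form of $Y=b^{-1}Xt^{m}b$ follows from homogeneity. On symbols, $\ad(\del_{t}^{2})$ acts as $2\tau\del_{t}+\del_{t}^{2}$. Its $(m+1)$-st power kills $t^{m-j}\tau^{-j}$ if $j\le m$. If $j>m$, it sends this symbol to $c_{j}t^{-j-1}\tau^{m+1-j}$ plus terms of lower order, with $c_{j}\ne0$. Therefore
$$Z=\ad(B)^{m+1}(Xt^{m})=b\bigl(\ad(\del_{t}^{2})^{m+1}Y\bigr)b^{-1}$$
has order at most zero. As $Z$ is a differential operator, $Z=c_{m+1}Y_{m+1}t^{-m-2}$. If $Y_{m+1}=0$, then $Z=0$, and looking at the smallest $j>m$ with $Y_{j}\ne0$ shows that there is no such $j$.

The matrix $t^{m+2}Z$ is a linear combination of products $C^{i}XC^{j}$ with universal coefficients. To find them, take $C=\mathrm{diag}(z,s(s-1))$ on $\C^{2}$ and let $X$ be the matrix unit with $Xe_{2}=e_{1}$. Then $B(t^{s}e_{2})=0$, so $Z(t^{s}e_{2})=B^{m+1}(t^{s+m}e_{1})$, which is \eqref{eq:Theta} times $t^{s-m-2}e_{1}$.
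\end{proof}

An \emph{$\alpha$-string} is a set $\sigma=R\cap(\beta+\Z\alpha)$ with $\beta\in R\setminus\{\pm\alpha\}$. It has at most four elements. Put
$$X_{\sigma,m}=\sum_{\beta\in\sigma}(\beta,\beta)\,(\beta,\alpha^{\vee})^{m}\,C_{\beta}.$$

\begin{definition}
The couplings satisfy the \emph{string relations} if
\begin{equation}\label{eq:string}
\Theta_{m}(C_{\alpha})X_{\sigma,m}=0
\end{equation}
for every root $\alpha$, every $\alpha$-string $\sigma$ and $0\le m<|\sigma|$.
\end{definition}

The numbers $(\beta,\alpha^{\vee})$, $\beta\in\sigma$, lie symmetrically about zero. Hence $X_{\sigma,m}$ with $m\ge|\sigma|$ is a linear combination of the $X_{\sigma,m'}$ with $m'<|\sigma|$ and $m'\equiv m\bmod2$. Since $\Theta_{m}$ divides $\Theta_{m+2}$, the string relations imply \eqref{eq:string} for all $m\ge0$.

At a generic point of a wall of $\alpha$, Taylor's formula gives
\begin{equation}\label{eq:Vm}
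V=C_{\alpha}t^{-2}+\sum_{m\ge0}V_{m}(y)t^{m},\qquad V_{m}=c'_{m}C_{\alpha}+\frac{|\alpha|^{m}}{2^{m+1}m!}\sum_{\sigma}u^{(m)}(\sigma)X_{\sigma,m}.
\end{equation}
The constants $c_{m}'$ vanish for odd $m$, and $u^{(m)}(\sigma)$ is the common restriction to the wall of the functions $u^{(m)}(\beta)$, $\beta\in\sigma$. The strings $\sigma$ and $-\sigma$ contribute equally. Since $\Theta_{m}(C_{\alpha})C_{\alpha}=0$ for even $m$, the function $\Theta_{m}(C_{\alpha})V_{m}$ is a non-zero multiple of
\begin{equation}\label{eq:rm}
r_{m}=\sum_{\sigma}u^{(m)}(\sigma)\,\Theta_{m}(C_{\alpha})X_{\sigma,m}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $b$ be the operator of Lemma \ref{lem:bessel} for $C=C_{\alpha}$. There is a local dressing operator $g$, with $b^{-1}g$ regular, that has the following property. If $r_{m'}=0$ for all $m'<m$, then
$$g^{-1}Lg=\Delta+c\,r_{m}(y)\,t^{-1}\tau^{-m-1}+(\text{order}\le-m-2),\qquad c\ne0.$$
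In particular $g^{-1}Lg=\Delta$ if the string relations hold.
\end{lemma}

\begin{proof}
We have $b^{-1}Lb=\Delta-\sum_{m}b^{-1}V_{m}t^{m}b=\Delta-V'-V''$, where $V'$ is regular of order at most zero and $V''$ collects the negative powers of $t$. By Lemma \ref{lem:bessel}, $V''$ is a non-zero multiple of $r_{m}t^{-1}\tau^{-m-1}$ plus terms of lower order. The equation $(\Delta-V')h=h\Delta$ reads $2\nabla h_{d-1}=(V'h)_{d}-\Delta_{x}h_{d}$. By (N1) it is solved recursively by a regular dressing operator $h$. Take $g=bh$.
\end{proof}

We now pass from local to global. Let $\cC$ be a Weyl chamber. Expanding $(1-e^{-\beta})^{-1}$ in powers of $e^{-\beta}$, for the roots $\beta$ that are positive on $\cC$, writes each $f\in\cO$ as a series $\sum_{\nu}f_{\nu}e^{\nu}$ that determines $f$. Note that
\begin{equation}\label{eq:nabla}
(\nabla f)_{\nu}=(\nu,\xi)f_{\nu}.
\end{equation}
Let $\cR\subset\cO$ consist of the functions whose expansion in each chamber $\cC$ involves only sums of roots that are negative on $\cC$. This is a subalgebra that is closed under differentiation and contains all $u(\alpha)$.

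For $f\in\cR$ put $\ct_{\cC}(f)=f_{0}$. If $\alpha$ is simple for $\cC$, let $f^{\alpha}$ be the sum of the terms with $\nu\in\Z\alpha$. To compute $f^{\alpha}$ one only has to expand the factors with $\beta\ne\alpha$. Hence $f^{\alpha}\in\cR$ is a rational function of $e^{\alpha}$, and the chambers $\cC$ and $s_{\alpha}\cC$ give the same function. Both $\ct_{\cC}$ and $f\mapsto f^{\alpha}$ are homomorphisms that commute with differentiation, so they extend to homomorphisms on $\Psi(\cR)$.

\begin{lemma}\label{lem:integrate}
Let $f\in\cR\otimes\cS_{d}$ with $\ct_{\cC}(f)=0$. Suppose that at each generic point of a wall $f$ lies in the image of $\nabla$ on local terms. Then $f=\nabla g$ for some $g\in\cR\otimes\cS_{d-1}$ with $\ct_{\cC}(g)=0$.
\end{lemma}

\begin{proof}
We remove the poles one root at a time by Hermite reduction. Write $f=h(1-e^{-\alpha})^{-j}$, where the denominator of $h$ involves only other roots. If $j\ge2$, subtracting
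$$\nabla\left(\frac{e^{\alpha}h\,(1-e^{-\alpha})^{1-j}}{(1-j)(\alpha,\xi)}\right)$$
lowers $j$, introduces no new root in the denominator, and preserves the local hypothesis. Once $j=1$, (N2) shows that there is no pole on the walls of $\alpha$. After treating all roots we have $f=\nabla g'+h'$ with $g'\in\cO\otimes\cS_{d-1}$ and a Laurent polynomial $h'$.

By \eqref{eq:nabla}, $h'_{0}=\ct_{\cC}(f)=0$. For $\nu\ne0$, expand in a chamber for which $\nu$ is dominant. There $f_{\nu}=0$, so $h'_{\nu}e^{\nu}=-\nabla(g'_{\nu}e^{\nu})$. Hence $f=\nabla g$ with $g\in\cO\otimes\cS_{d-1}$. By \eqref{eq:nabla} the coefficients of $g$ lie in $\cR$, and we may subtract its constant term.
\end{proof}

\begin{proposition}\label{prop:dress}
Assume the string relations. For each chamber $\cC$ there is a unique dressing operator $a_{\cC}\in\Psi(\cR)$ with $La_{\cC}=a_{\cC}\Delta$ and $\ct_{\cC}(a_{\cC})=1$. The elements of $\Psi(\cO)$ that commute with $L$ are the symbols $D=a_{\cC}\,q\,a_{\cC}^{-1}$ with $q\in\Psi(\C)$. They lie in $\Psi(\cR)$, and $q=\ct_{\cC}(D)$.
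\end{proposition}

\begin{proof}
Suppose that $a'=1+a_{-1}+\dots+a_{-j}$ has been found. We must solve $2\nabla a_{-j-1}=f$, where $f=(V-\Delta_{x})a_{-j}=a'\Delta-La'$. Clearly $\ct_{\cC}(f)=0$. At a generic point of a wall take $g$ from Lemma \ref{lem:local} and put $h=g^{-1}a'$. Then $[\Delta,h]=-g^{-1}f$ has order at most $-j$, so $h_{-j}$ is regular by (N3). Hence $-f=2\nabla h_{-j-1}+\Delta_{x}h_{-j}$ lies in the image of $\nabla$ by (N1). Lemma \ref{lem:integrate} provides $a_{-j-1}$.

By \eqref{eq:comm} and \eqref{eq:nabla}, a symbol in $\Psi(\cO)$ commutes with $\Delta$ if and only if it does not depend on $x$. This gives the uniqueness and the remaining claims.
\end{proof}

\section{Commuting differential operators}\label{s:int}

The symbols that commute with $L$ may have poles in $\xi$. The next lemma reduces the absence of such poles to rank one.

\begin{lemma}\label{lem:crit}
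Let $D\in\Psi(\cR)$ commute with $L$. Suppose that every root $\alpha$ is simple for some chamber for which $D^{\alpha}$ is a differential operator. Then $D$ is a differential operator.
\end{lemma}

\begin{proof}
Suppose that $D_{e}$ is polynomial in $\xi$ for $e>d$. Then $2\nabla D_{d}=[V,D]_{d+1}-\Delta_{x}D_{d+1}$ is polynomial in $\xi$. Fix $\alpha$ and expand in the given chamber. By \eqref{eq:nabla}, the coefficient $(D_{d})_{\nu}$ has no pole along $\xi_{\alpha}=0$ if $\nu\in Q\setminus\Z\alpha$. For $\nu\in\Z\alpha$ this holds by assumption. So $D_{d}$ has no pole along any of the hyperplanes $\xi_{\alpha}=0$, and it is polynomial in $\xi$.
\end{proof}

\begin{theorem}\label{thm:int}
For arbitrary couplings $C_{\alpha}\in\End(E)$ the following are equivalent.
\begin{itemize}
\item[(a)] The operator $L$ commutes with $n$ differential operators whose principal symbols are algebraically independent elements of $S$, times the identity of $E$.
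\item[(b)] There is an algebra homomorphism $p\mapsto D_{p}$ from $S^{W}$ to differential operators such that $D_{(\xi,\xi)}=L$ and such that $D_{p}$ has principal symbol $p$ for homogeneous $p$.
\item[(c)] The string relations \eqref{eq:string} hold.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (c) and put $D_{p}=a_{\cC}\,p\,a_{\cC}^{-1}$. For another chamber $\cC'$, the symbol $a_{\cC}^{-1}a_{\cC'}$ commutes with $\Delta$. So it is independent of $x$ and commutes with the scalar $p$. Thus $D_{p}$ does not depend on $\cC$.

Let $\alpha$ be simple for $\cC$. Being $s_{\alpha}$-invariant, $p$ is a polynomial in $\Delta$ and the derivatives $\del_{\eta}$ with $\eta\perp\alpha$. The symbol $a_{\cC}^{\alpha}$ commutes with these $\del_{\eta}$ and conjugates $\Delta$ to $L^{\alpha}=\Delta-(\alpha,\alpha)C_{\alpha}u(\alpha)$. So $D_{p}^{\alpha}$ is a differential operator, and Lemma \ref{lem:crit} gives (b).

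Now assume (a), and suppose that \eqref{eq:string} fails for some root $\alpha$. Take $m$ minimal such that it fails for an $\alpha$-string, and put $r=r_{m}$. We work at a generic point of the wall $\ker\alpha$. By Lemma \ref{lem:local}, $g^{-1}Lg=\Delta+N$ with $N=c\,rt^{-1}\tau^{-m-1}+\cdots$.

Let $D=p+p'+\cdots$ be one of the operators in (a), of order $d$, where $p'$ is its term of degree $d-1$. The term of degree $d$ in $[L,D]=0$ gives $\nabla p'=0$, so $p'$ does not depend on $x$. As $p$ is scalar, $D'=g^{-1}Dg$ also begins with $p+p'$. The symbol $[\Delta,D']=[D',N]$ has order at most $d-m-2$. By (N3) and \eqref{eq:comm}, its term of that degree,
$$c\,\tau^{-m-1}\Bigl(\sum_{i}\del_{\xi_{i}}p\;\del_{x_{i}}(r/t)+[p',r]/t\Bigr),$$
lies in the image of $\nabla$ up to a regular term.

Let $v$ be the projection of $\mathrm{grad}\,p(\xi)$ onto $\ker\alpha$ along $\xi$, so that $\sum_{i}\del_{\xi_{i}}p\,\del_{x_{i}}=\tau^{-1}(\del_{\tau}p)\nabla+\del_{v}$. Then $(\del_{v}r+[p',r])/t$ lies in the image of $\nabla$ up to a regular term, and (N2) gives
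$$\del_{v}r=[r,p'(\xi)].$$
By analytic continuation this holds on all of $\ker\alpha$. For a fixed generic $\xi$, the vectors $v$ of the $n$ operators span $\ker\alpha$. So in each direction $r$ satisfies a linear differential equation with constant coefficients.

Choose $y_{0}\in\laa\cap\ker\alpha$ such that the numbers $|(\beta,y_{0})|$, $\beta\in\sigma$, are non-zero and are distinct for distinct pairs $\pm\sigma$. By the differential equation, $z\mapsto r(zy_{0})$ is entire. On the other hand, among the non-zero terms of \eqref{eq:rm} take the pair $\pm\sigma$ for which $|(\beta,y_{0})|$ is largest. It has a pole at $z=2\pi i/|(\beta,y_{0})|$, where the other terms are regular. This contradiction proves (c).
\end{proof}

From now on $D_{p}$ is the operator constructed in this proof. By Proposition \ref{prop:dress} it commutes with every differential operator that commutes with $L$.

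\section{Matrix multiplicities}\label{s:mult}

Let $E$ carry an inner product $\langle\cdot,\cdot\rangle$, conjugate linear in the first argument. Let $k$ be a $W$-invariant function on $R$ with $k_{\alpha}>0$. Let $J_{\alpha}=J_{-\alpha}$ be Hermitian operators with eigenvalues in $\Z_{\ge0}$. We denote their eigenspaces by $E_{\alpha,j}$ and the corresponding projections by $\Pi_{\alpha,j}$, and we put
$$C_{\alpha}=(k_{\alpha}+J_{\alpha})(k_{\alpha}+J_{\alpha}-1).$$
An operator $X$ \emph{changes $J_{\alpha}$ by at most $m$} if $\Pi_{\alpha,j'}X\Pi_{\alpha,j}=0$ for $|j-j'|>m$.

\begin{definition}
The pair $(k,J)$ is a \emph{matrix multiplicity} if the following hold.
\begin{itemize}
\item[(M1)] There is a representation $\pi$ of $W$ on $E$ with $\pi(s_{\alpha})=(-1)^{J_{\alpha}}$, and $\pi(w)J_{\alpha}\pi(w)^{-1}=J_{w\alpha}$.
\item[(M2)] For each $\alpha$-string $\sigma$ and $m\ge0$, the operator $X_{\sigma,m}$ changes $J_{\alpha}$ by at most $m$.
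\end{itemize}
\end{definition}

\begin{lemma}\label{lem:band}
Assume \textup{(M1)}. Then \textup{(M2)} is equivalent to the string relations. It holds if every $C_{\beta}$ changes every $J_{\alpha}$ by at most one.
\end{lemma}

\begin{proof}
Conjugation by $\pi(s_{\alpha})$ multiplies $X_{\sigma,m}$ by $(-1)^{m}$. So its block from $E_{\alpha,j}$ to $E_{\alpha,j'}$ vanishes unless $j-j'\equiv m\bmod2$, which proves the second claim. On such a block $\Theta_{m}(C_{\alpha})$ acts by
\begin{equation}\label{eq:block}
\prod_{i=0}^{m}(j-j'+m-2i)(j+j'+m-2i+2k_{\alpha}-1).
\end{equation}
One of the first factors vanishes if and only if $|j-j'|\le m$. If one of the second factors vanishes, then $j+j'<m+1$, so that again $|j-j'|\le m$.
\end{proof}

\begin{example}\label{ex:hecke}
Any unitary representation $\pi$ of $W$ gives a matrix multiplicity, with $J_{\alpha}=\frac12(1-\pi(s_{\alpha}))$ and arbitrary $k>0$.
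\end{example}

\begin{example}
Let $(U,K)$ be a compact symmetric pair, with $U$ simply connected, whose restricted root system $\Sigma$ is reduced and has multiplicities $m_{\beta}$. Take $R=2\Sigma$ and $k_{2\beta}=m_{\beta}/2$. Let $M=Z_{K}(\laa)$ and let $E=F^{M}$ for a finite dimensional unitary $K$-module $F$. The group $Z_{K}(\ker\beta)$ acts transitively on a sphere of dimension $m_{\beta}$ with stabilizer $M$, so $E$ is the space of equivariant maps from this sphere to $F$. Let $J_{2\beta}$ be the grading by the degree of spherical harmonics. Then (M1) holds.

The radial part of the Laplacian on $K$-equivariant maps $U/K\to F$ is the operator \eqref{eq:cL} below, up to sign and an additive constant. The radial parts of the other invariant differential operators \cite{CM} provide condition (a) of Theorem \ref{thm:int}. Hence $(k,J)$ is a matrix multiplicity.
\end{example}

We fix a matrix multiplicity until the end of Section \ref{s:free}. The group $W$ acts on $E$-valued functions by $w(f)(x)=\pi(w)f(w^{-1}x)$, and on symbols by conjugation. Let $\cC_{+}$ be the dominant chamber and write $\ct=\ct_{\cC_{+}}$. The functions \eqref{eq:A} satisfy $w(A_{\alpha})=A_{w\alpha}$ and $A_{-\alpha}=A_{\alpha}^{-1}$. We view them as symbols by expanding in powers of $\xi_{\alpha}^{-1}$.

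We need the classical shift operators in rank one. For $\kappa\in\C$ put
$$L_{\kappa}=\Delta-(\alpha,\alpha)\kappa(\kappa-1)u(\alpha),\qquad G_{\kappa}=\del_{\alpha^{\vee}}-\kappa\coth(\alpha/2).$$
Then $G_{\kappa}L_{\kappa}=L_{\kappa+1}G_{\kappa}$ and $G_{-\kappa}L_{\kappa+1}=L_{\kappa}G_{-\kappa}$. The operator $L_{\kappa}$ satisfies the string relations because $\Theta_{m}(0,0)=0$. Let $\alpha$ be simple for $\cC$, and let $a_{\kappa}^{+}$ and $a_{\kappa}^{-}$ be the dressing operators of $L_{\kappa}$ for $\cC$ and $s_{\alpha}\cC$. By uniqueness $(a^{\pm}_{\kappa})^{\alpha}=a_{\kappa}^{\pm}$, so they depend on $\alpha$ but not on $\cC$. A symbol that commutes with $\Delta$ equals its constant term, whence
\begin{equation}\label{eq:shift}
G_{\kappa}a_{\kappa}^{\pm}=a_{\kappa+1}^{\pm}(\xi_{\alpha}\mp\kappa),\qquad G_{-\kappa}a_{\kappa+1}^{+}=a_{\kappa}^{+}(\xi_{\alpha}+\kappa).
\end{equation}

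\begin{lemma}\label{lem:scatter}
If $\alpha$ is simple for $\cC$, then $a_{s_{\alpha}\cC}=a_{\cC}\,c_{\alpha}A_{\alpha}$, where $c_{\alpha}\in\Psi(\C)$ is an invertible scalar symbol that depends only on $\alpha$.
\end{lemma}

\begin{proof}
The symbol $a_{\cC}^{-1}a_{s_{\alpha}\cC}$ is independent of $x$, so we may compute it after applying $f\mapsto f^{\alpha}$. By uniqueness it acts on $E_{\alpha,j}$ by $c(k_{\alpha}+j)$, where $c(\kappa)=(a_{\kappa}^{+})^{-1}a_{\kappa}^{-}$. By \eqref{eq:shift}, $c(\kappa+1)=c(\kappa)(\xi_{\alpha}-\kappa)/(\xi_{\alpha}+\kappa)$.
\end{proof}

For a reduced expression $w=s_{i_{1}}\cdots s_{i_{r}}$ put
$$A_{w}=A_{\beta_{1}}\cdots A_{\beta_{r}},\qquad\beta_{j}=s_{i_{1}}\cdots s_{i_{j-1}}\alpha_{i_{j}}.$$
By Lemma \ref{lem:scatter}, $a_{w\cC_{+}}=a_{\cC_{+}}A_{w}\prod_{j}c_{\beta_{j}}$. Hence $A_{w}$ does not depend on the reduced expression; these are the Yang-Baxter equations. It follows that $w*q=A_{w}\,w(q)$ defines an action of $W$ on rational maps $q:\lah\to E$. We put $A=A_{w_{0}}$, where $w_{0}$ is the longest element.

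\begin{theorem}\label{thm:HC}
Let $\bbD$ be the algebra of all $W$-invariant differential operators that commute with $L$. Then $\ct$ is an isomorphism from $\bbD$ onto
$$\{q\in S\otimes\End(E)\mid qA_{\alpha}=A_{\alpha}\,s_{\alpha}(q)\text{ for all simple roots }\alpha\}.$$
\end{theorem}

\begin{proof}
Let $D=a_{\cC_{+}}qa_{\cC_{+}}^{-1}$ and let $\alpha$ be simple. In the chamber $s_{\alpha}\cC_{+}$, the constant terms of $D$ and $s_{\alpha}(D)$ are $A_{\alpha}^{-1}qA_{\alpha}$ and $s_{\alpha}(q)$. By Proposition \ref{prop:dress}, the displayed equations therefore say that $D$ is $W$-invariant. It remains to show that $D$ is a differential operator if $q$ is a polynomial solution. By invariance and Lemma \ref{lem:crit}, it suffices to treat $D^{\alpha}$ for simple $\alpha$.

Let $q'$ be the block of $q$ from $E_{\alpha,j}$ to $E_{\alpha,j'}$. Put
$$h=\prod_{j\le r<j'}(\xi_{\alpha}-k_{\alpha}-r)\quad\text{if }j\le j',\qquad h=\prod_{j'\le r<j}(\xi_{\alpha}+k_{\alpha}+r)\quad\text{if }j>j'.$$
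The equation for $q$ says that the entries of $q'/h$ are $s_{\alpha}$-invariant. They are polynomials, because $k_{\alpha}>0$ makes $h$ and $s_{\alpha}(h)$ coprime. By \eqref{eq:shift}, the entries of the corresponding block $a^{+}_{k_{\alpha}+j'}\,q'\,(a^{+}_{k_{\alpha}+j})^{-1}$ of $D^{\alpha}$ are products of operators $G_{\pm\kappa}$ with polynomials in $L_{k_{\alpha}+j}$ and the $\del_{\eta}$, $\eta\perp\alpha$.
\end{proof}

We write $D_{q}$ for the operator with constant term $q$. The space $\C\oplus E$, with spin zero on $\C$, also carries a matrix multiplicity. Applied to it, Theorem \ref{thm:HC} gives a differential operator $D_{q}$ from scalar to $E$-valued functions for each element of
$$\cE=\{q\in S\otimes E\mid w*q=q\text{ for all }w\in W\}.$$

\begin{lemma}\label{lem:E}
The $S^{W}$-module $\cE$ is projective. If $-\mu\in\laa$ is strictly dominant, then evaluation at $\mu$ maps $\cE$ onto $E$.
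\end{lemma}

\begin{proof}
The defining equations of $\cE$ can be written as
\begin{equation}\label{eq:E}
q(w\xi)=\pi(w)A_{w^{-1}}(\xi)^{-1}q(\xi).
\end{equation}
The completion of $\cE$ at an orbit $W\mu\subset\lah$ consists of the families of formal power series at the points of the orbit that satisfy \eqref{eq:E}. Choose $\mu$ in its orbit with $-\mathrm{Re}\,\mu$ dominant. All $A_{w}^{-1}$ are regular at $\mu$, since their poles lie on hyperplanes $\xi_{\beta}=k_{\beta}+r$ with $\beta\in R_{+}$ and $r\ge0$. So the stabilizer $W_{\mu}$ acts by $*$ on $\C[[\xi-\mu]]\otimes E$, and each invariant series extends by \eqref{eq:E} to a unique family. The completion is therefore $(\C[[\xi-\mu]]\otimes E)^{W_{\mu}}$, a direct summand of a free module. Both claims follow.
\end{proof}

\section{Jacobi polynomials}\label{s:jacobi}

Let $\delta_{k}=\prod_{\alpha\in R_{+}}|e^{\alpha/2}-e^{-\alpha/2}|^{2k_{\alpha}}$ on $\bbT$. For $D\in\bbD$ put $\wt D=\delta_{k}^{-1/2}D\,\delta_{k}^{1/2}$. This operator is $W$-invariant, its coefficients lie in $\cR\otimes\End(E)$, and $\ct(\wt D)(\xi)=\ct(D)(\xi+\rho)$. By the scalar identity \cite[Thm.~2.1.1]{HS}, the operator $\cL=\wt L$ is
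\begin{equation}\label{eq:cL}
\cL=\Delta+\sum_{\alpha\in R_{+}}k_{\alpha}\coth(\alpha/2)\,\del_{\alpha}+(\rho,\rho)-\sum_{\alpha\in R_{+}}(\alpha,\alpha)J_{\alpha}(J_{\alpha}+2k_{\alpha}-1)\,u(\alpha).
\end{equation}

\begin{definition}
Let $\cM$ be the $\C[P]^{W}$-module of all $f\in(\C[P]\otimes E)^{W}$ such that $\Pi_{\alpha,j}f$ is divisible by $(1-e^{-\alpha})^{j}$ for all $\alpha$ and $j$. It carries the inner product $(f,g)=\int_{\bbT}\langle f,g\rangle\,\delta_{k}$.
\end{definition}

At a generic point of a wall of $\alpha$ put $\Lambda=\bigoplus_{j}t^{j}\C[[y,t^{2}]]\otimes E_{\alpha,j}$. The Laurent series that are invariant under the reflection in the wall form the space $\Lambda[t^{-2}]$. An element of $(\cO\otimes E)^{W}$ lies in $\cM$ if and only if all its expansions at such points lie in $\Lambda$.

\begin{lemma}\label{lem:preserve}
For $D\in\bbD$ the operator $\wt D$ preserves $\Lambda$, and hence $\cM$. Every eigenfunction of $\cL$ in $(\C[P]\otimes E)^{W}$ lies in $\cM$.
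\end{lemma}

\begin{proof}
Locally $\cL=\del_{t}^{2}+2k_{\alpha}t^{-1}\del_{t}-J_{\alpha}(J_{\alpha}+2k_{\alpha}-1)t^{-2}+\cL_{1}$. Here $\cL_{1}$ is the sum of $-\sum V_{m}t^{m}$ and a scalar operator in $\del_{y}$ and $t\del_{t}$ with regular coefficients that are even in $t$. By \eqref{eq:Vm}, (M1) and (M2), $\cL_{1}$ preserves each $t^{2r}\Lambda$, $r\in\Z$. The remaining part of $\cL$ acts by
\begin{equation}\label{eq:indicial}
t^{j+2r}v\mapsto2r(2r+2j+2k_{\alpha}-1)\,t^{j+2r-2}v,\qquad v\in E_{\alpha,j}.
\end{equation}
So $\cL$ preserves $\Lambda$. For $r\ge1$ it maps $t^{2r}\Lambda$ onto $t^{2r-2}\Lambda$, by successive approximation. Given $f\in\Lambda$, write $f=\cL^{r}g$ with $g\in t^{2r}\Lambda$. For large $r$ the invariant series $\wt Dg$ vanishes to high order, so it lies in $\Lambda$. Hence $\wt Df=\cL^{r}\wt Dg\in\Lambda$.

Let $f\in(\C[P]\otimes E)^{W}$ lie in $t^{2r}\Lambda$ but not in $t^{2r+2}\Lambda$, with $r<0$. Only powers with $j+2r\ge0$ occur in $f$, and for these the factor in \eqref{eq:indicial} is non-zero. So $\cL f\notin t^{2r}\Lambda$, and $f$ is not an eigenfunction.
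\end{proof}

We call $\nu$ an \emph{exponent} of $f\in\cM$ if $f_{\nu}\ne0$. A maximal exponent $\lambda$ of $f$ is dominant. Every exponent of $\wt Df$ is bounded above by an exponent of $f$, and
\begin{equation}\label{eq:lead}
(\wt Df)_{\lambda}=\ct(D)(\lambda+\rho)f_{\lambda}.
\end{equation}
Consequently $\bbD$ acts locally finitely on $\cM$, and the eigenspaces of $\cL$ in $\cM$ are finite dimensional. For $\lambda\in P_{+}$ let
$$\cM_{\lambda}=\{f\in\cM\mid\wt D_{p}f=p(\lambda+\rho)f\text{ for all }p\in S^{W}\}.$$

The formal adjoint on $\bbT$ satisfies $(e^{\nu})^{*}=e^{-\nu}$ and $\del_{\eta}^{*}=\del_{\eta}$ for $\eta\in\laa$. It fixes $L$ and preserves $\bbD$. For $\mu\in\laa$ we have
\begin{equation}\label{eq:ctadj}
\ct(D_{q}^{*})(\mu)=\bigl(\ct_{-\cC_{+}}(D_{q})(\mu)\bigr)^{*}=\bigl(w_{0}(q)(\mu)\bigr)^{*}.
\end{equation}
In particular $D_{p}^{*}=D_{\bar p}$ for $p\in S^{W}$.

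\begin{proposition}\label{prop:orth}
For $D\in\bbD$ and $f,g\in\cM$ we have $(\wt Df,g)=(f,\wt{D^{*}}g)$. The space $\cM$ is the orthogonal direct sum of the $\cM_{\lambda}$, and $\lambda$ is the only maximal exponent of a non-zero element of $\cM_{\lambda}$.
\end{proposition}

\begin{proof}
The function $(\langle\cL f,g\rangle-\langle f,\cL g\rangle)\delta_{k}$ is the divergence of $\delta_{k}$ times a smooth vector field. As $\delta_{k}$ is continuous with integrable gradient, $\cL$ is symmetric. So $\cM$ is the orthogonal sum of the eigenspaces of $\cL$.

Let $\cM'$ be the space of those $f$ for which the first claim holds for all $g$. It is stable under $\cL$. Put $\theta=\prod_{\alpha\in R}(1-e^{\alpha})\ge0$. For large $N$ we have $\theta^{N}\cM\subset\cM'$, since integration by parts then produces no boundary terms. If $\cM'\ne\cM$, some eigenfunction $f\ne0$ is orthogonal to $\cM'$, which contradicts $(\theta^{N}f,f)>0$.

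The commuting operators $\wt D_{p}$ are thus closed under taking adjoints, so $\cM$ is the orthogonal sum of their joint eigenspaces. By \eqref{eq:lead}, a joint eigenfunction with maximal exponent $\lambda$ has eigenvalues $p(\lambda+\rho)$. These determine the dominant element $\lambda+\rho$.
\end{proof}

For $E=\C$ and $J=0$ the space $\cM_{\lambda}$ is spanned by the monic Jacobi polynomial $P(\lambda,k)$, whose norm is known in closed form \cite[\S3.5]{HS}.

\begin{theorem}\label{thm:poly}
For each $\lambda\in P_{+}$ there is a unique $\bP(\lambda)\in\C[P]\otimes\End(E)$ such that $\bP(\lambda)E\subset\cM_{\lambda}$ and
$$\bP(\lambda)=A(\lambda+\rho)\,e^{\lambda}+\text{lower terms}.$$
We have $\bP(\lambda)E=\cM_{\lambda}$, and $\bbD$ acts on this space through all of $\End(\cM_{\lambda})$. Moreover
\begin{equation}\label{eq:norm}
\int_{\bbT}\bP(\lambda)^{*}\bP(\lambda')\,\delta_{k}=\delta_{\lambda,\lambda'}\,\|P(\lambda,k)\|^{2}\,A(\lambda+\rho).
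\end{equation}
In particular $A(\lambda+\rho)$ is positive semidefinite of rank $\dim\cM_{\lambda}$.
\end{theorem}

\begin{proof}
Put $\mu=\lambda+\rho$. This element is strictly dominant, so $A$ is regular at $\mu$. Given $v\in E$, Lemma \ref{lem:E} provides $q\in\cE$ with $w_{0}(q)(\mu)=v$, and then $q(\mu)=A(\mu)v$. We apply the results of this section to $\C\oplus E$ and define
$$\bP(\lambda)v=\wt D_{q}P(\lambda,k)\in\cM_{\lambda}.$$
By \eqref{eq:lead} the coefficient of $e^{\lambda}$ is $A(\mu)v$. An element of $\cM_{\lambda}$ is determined by this coefficient, so $\bP(\lambda)$ is well defined, linear and unique.

For $f\in\cM_{\lambda}$, the function $\wt{D_{q}^{*}}f$ is a multiple of $P(\lambda,k)$. By \eqref{eq:lead} and \eqref{eq:ctadj} the factor is $\langle v,f_{\lambda}\rangle$. Proposition \ref{prop:orth} gives
$$(\bP(\lambda)v,f)=\|P(\lambda,k)\|^{2}\,\langle v,f_{\lambda}\rangle.$$
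This proves \eqref{eq:norm}. It also shows that no non-zero $f\in\cM_{\lambda}$ is orthogonal to $\bP(\lambda)E$. Finally, if $q'\in\cE$ corresponds to $v'$, then $D_{q'}D_{q}^{*}\in\bbD$ acts on $\cM_{\lambda}$ by $f\mapsto\langle v,f_{\lambda}\rangle\bP(\lambda)v'$. These maps span $\End(\cM_{\lambda})$.
\end{proof}

\begin{remark}
In Example \ref{ex:hecke} we have $\cM=(\C[P]\otimes E)^{W}$. For $E=\C[W/W_{I}]$, the space $\cM_{\lambda}$ is spanned by the polynomials $P_{I}(\nu,k)$ of \cite{vP} with $\nu\in W\lambda$.
\end{remark}

\section{Freeness}\label{s:free}

Let $\cM^{0}$ be the graded $S^{W}$-module of equivariant polynomial maps $f:\lah\to E$ such that each $\Pi_{\alpha,j}f$ is divisible by $\alpha^{j}$. This is the local model of $\cM$ at the identity. We shall show that the projective module $\cE$ is a deformation of $\cM^{0}$ by differential operators, and that this forces $\cM^{0}$ to be free. Recall that a linear endomorphism of an $S^{W}$-module is a \emph{differential operator} if all its sufficiently long iterated commutators with elements of $S^{W}$ vanish. Let $p_{1},\dots,p_{n}$ be homogeneous generators of $S^{W}$.

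\begin{lemma}\label{lem:deform}
Let $\cN$ be a finitely generated graded $S^{W}$-module. Suppose that it has a second module structure $\star$ in which $p_{i}$ acts by $p_{i}+\sum_{j\ge1}X_{ij}$, where $X_{ij}$ is a differential operator on $\cN$ of degree $\deg p_{i}-j$. If $(\cN,\star)$ is projective, then $\cN$ is free.
\end{lemma}

\begin{proof}
Let $p_{i}$ act on $\cN[\hbar]$ by $p_{i}+\sum_{j}\hbar^{j}X_{ij}$. This is the Rees module of $(\cN,\star)$. It is finitely generated over $S^{W}[\hbar]$ and becomes projective when $\hbar$ is inverted. So for some $c$, multiplication by $\hbar^{c}$ factors through a free $S^{W}[\hbar]$-module. Put $\cN'=\cN[\hbar]/(\hbar^{c+1})$ and $\mathfrak m=(p_{1},\dots,p_{n})$. On $\cN'$, multiplication by $\hbar^{c}$ factors through a free $S^{W}$-module, so it kills the local cohomology $H^{i}_{\mathfrak m}(\cN')$ for $i<n$.

Differential operators extend uniquely to localizations. So the deformed action extends to $\check C(\cN)[\hbar]/(\hbar^{c+1})$, where $\check C$ is the \v Cech complex of $p_{1},\dots,p_{n}$. Where $p_{i}$ is inverted, its deformed action is invertible as well, because $\hbar$ is nilpotent. We obtain a map of complexes $\check C(\cN')\to\check C(\cN)[\hbar]/(\hbar^{c+1})$. It is bijective on the quotients of the $\hbar$-adic filtration, hence bijective. Thus $H^{i}_{\mathfrak m}(\cN')\cong H^{i}_{\mathfrak m}(\cN)[\hbar]/(\hbar^{c+1})$, and $H^{i}_{\mathfrak m}(\cN)=0$ for $i<n$. A finitely generated graded module of depth $n$ over $S^{W}$ is free.
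\end{proof}

\begin{lemma}\label{lem:codim}
The module $\gr\cE$, spanned by the top degree parts of the elements of $\cE$, is contained in $\cM^{0}$. The support of $\cM^{0}/\gr\cE$ has codimension at least two.
\end{lemma}

\begin{proof}
Let $\alpha$ be simple and put $g_{j}=\prod_{0\le r<j}(\xi_{\alpha}-k_{\alpha}-r)$. For $q\in\cE$, the proof of Theorem \ref{thm:HC} shows that $g_{j}$ divides $\Pi_{\alpha,j}q$. As $A_{\alpha}$ has leading term $1$, the top degree part of $q$ is equivariant. This gives the inclusion.

Let $h_{0}=\prod(\xi_{\beta}+k_{\beta}+r)$, the product over all roots $\beta\ne\pm\alpha$ and all integers $r\ge0$ below the largest spin, and let $h_{1}$ be its top degree part. For $v\in E_{\alpha,j}$ and $h\in S^{s_{\alpha}}$, the function $hh_{0}g_{j}v$ is fixed by $s_{\alpha}*$. If $w\alpha\in R_{+}$, then $w(h_{0})A_{w}$ is polynomial. Hence $\sum_{w\alpha\in R_{+}}w*(hh_{0}g_{j}v)\in\cE$. Taking $h$ homogeneous and then using linearity, we find
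$$\sum_{w\alpha\in R_{+}}w(hh_{1}\xi_{\alpha}^{j}v)\in\gr\cE\qquad\text{for all }h\in S^{s_{\alpha}}.$$
Let $\mu\in\lah$ be a point at which no root other than $\pm\alpha$ vanishes. The completion of $\cM^{0}$ at $W\mu$ is generated by the germs at $\mu$ of the functions $\xi_{\alpha}^{j}v$. We can choose $h$ such that $hh_{1}$ approximates $1$ at $\mu$ and $s_{\alpha}\mu$, and $0$ at the other points of the orbit, to any order. So $W\mu$ is not in the support.
\end{proof}

The next proof uses the commutator formula of Heckman \cite{He} and a pairing modeled on that of Dunkl \cite{Du}.

\begin{proposition}\label{prop:free0}
The $S^{W}$-module $\cM^{0}$ is free.
\end{proposition}

\begin{proof}
We work with $\C\oplus E$, and we let an operator $X$ act on germs at the origin by $f\mapsto\delta_{0}^{-1/2}X(\delta_{0}^{1/2}f)$, where $\delta_{0}=\prod_{\alpha\in R_{+}}|\alpha|^{2k_{\alpha}}$. Near the origin $\delta_{k}/\delta_{0}$ extends to an invariant holomorphic unit. So by Lemma \ref{lem:preserve}, each $D\in\bbD$ maps $S^{W}\oplus\cM^{0}$ to holomorphic germs whose homogeneous parts lie in $S^{W}\oplus\cM^{0}$. Expanding its coefficients at the origin writes $D$ as a series of homogeneous operators with rational coefficients, and each of these preserves $S^{W}\oplus\cM^{0}$. We say that an operator has \emph{weight} $e$ if it raises degrees by $e$. Let $L^{0}$ be the component of $L$ of weight $-2$.

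For $f\in\cM^{0}$ let $f^{\dagger}(x)=\langle f(\bar x),\cdot\rangle$, a polynomial with values in $\mathrm{Hom}(E,\C)$. Let $\cU$ be the algebra generated by the homogeneous components of the elements of $\bbD$ and by the multiplication operators $p\in S^{W}$ and $f^{\dagger}$. It preserves $S^{W}\oplus\cM^{0}$.

We claim that for $X\in\cU$ the symbol $b^{-1}Xb$ is regular along $\ker\alpha$, with $b$ as in Lemma \ref{lem:local}. For the multiplication operators this follows from Lemma \ref{lem:bessel} and \eqref{eq:block}. For $D\in\bbD$ it follows from Lemma \ref{lem:local} and (N3). It passes to the homogeneous components of $D$ because $b$ has weight zero. In particular the principal symbol of $X$ has no poles. Therefore
\begin{equation}\label{eq:defect}
\mathrm{order}(X)+\mathrm{weight}(X)\ge0\qquad\text{for homogeneous }X\in\cU\setminus\{0\}.
\end{equation}

If $g$ is one of the multiplication operators $p$ or $f^{\dagger}$, homogeneous of degree $d$, put
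$$\widehat g=\frac{1}{2^{d}d!}\ad(L^{0})^{d}g\in\cU.$$
This operator has weight $-d$, order $d$ and principal symbol $g(\xi)$. By \eqref{eq:defect} it is the only element of $\cU$ with these properties. Hence $\widehat{gp}=\widehat g\,\widehat p$ and $\widehat{(x,x)}=L^{0}$. Moreover, an element of $\bbD$ with principal symbol $g(\xi)$ equals $\widehat g$ plus components of higher weight.

Let $\cN$ be the graded dual of $\cM^{0}$, with $p\in S^{W}$ acting by $\varphi\mapsto\varphi\circ\widehat p$. Define $\iota:\cM^{0}\to\cN$ by $\iota(f)(f')=(\widehat{f^{\dagger}}f')(0)$. This is a conjugate linear homomorphism of graded modules, and we claim that it is bijective. If not, there is a homogeneous $f\ne0$ that is annihilated by the image of $\iota$; take its degree $d$ minimal. Then $L^{0}f$ is also annihilated, so $L^{0}f=0$, and
$$0=\iota(f)(f)=\frac{1}{2^{d}d!}(L^{0})^{d}(f^{\dagger}f).$$
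On $S^{W}$ the operator $L^{0}$ acts as $\Delta+\sum_{\alpha\in R_{+}}2k_{\alpha}\alpha^{-1}\del_{\alpha}$. Let $\gamma$ be the probability measure on $\laa$ proportional to $e^{-(x,x)/2}\delta_{0}\,dx$. Integration by parts gives $\int L^{0}h\,d\gamma=\deg(h)\int h\,d\gamma$ for homogeneous $h\in S^{W}$. So the right side above equals $\int\langle f,f\rangle\,d\gamma>0$, a contradiction.

A second module structure on $\cN$ is given by $p\star\varphi=\varphi\circ D_{p}$. Taking the commutator with $\widehat p$, whose principal symbol is scalar, lowers the left side of \eqref{eq:defect}. So the homogeneous components of the $D_{p_{i}}$ induce differential operators on $\cN$, and $\star$ has the form required in Lemma \ref{lem:deform}.

Finally, send $q\in\cE$ to the functional $f\mapsto(D_{q}^{*}f)(0)$. This is a conjugate linear filtered homomorphism $\cE\to(\cN,\star)$, and its associated graded map is the restriction of $\iota$ to $\gr\cE$. So it is injective, and its image $\cE'$ is projective by Lemma \ref{lem:E}. By Lemma \ref{lem:codim}, $\cN/\cE'$ is supported in codimension at least two, so $\mathrm{Ext}^{1}(\cN/\cE',\cE')=0$. Hence the torsion module $\cN/\cE'$ is a direct summand of $(\cN,\star)$. The latter is torsion free because its associated graded module is. We conclude that $(\cN,\star)=\cE'$. By Lemma \ref{lem:deform} the module $\cN$ is free, and so is $\cM^{0}$.
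\end{proof}

\begin{theorem}\label{thm:free}
For every matrix multiplicity, $\cM$ is a free $\C[P]^{W}$-module of rank $\dim E$.
\end{theorem}

\begin{proof}
The stabilizer of a point $x\in\lah/2\pi iQ^{\vee}$ is the Weyl group of $R_{x}=\{\alpha\in R\mid e^{\alpha}(x)=1\}$. The strings of $R_{x}$ are strings of $R$, so $(k,J)$ restricts to a matrix multiplicity for $R_{x}$. The completion of $\cM$ at $Wx$ is obtained by flat base change from the module $\cM^{0}$ of $R_{x}$. By Proposition \ref{prop:free0} it is free, and its rank is $\dim E$ if $R_{x}$ is empty. So $\cM$ is projective over the polynomial ring $\C[P]^{W}$, and it is free by the Quillen-Suslin theorem.
\end{proof}

\begin{remark}\label{rem:weight}
Let $\Phi_{0}$ be a matrix whose columns are a basis of $\cM$. The entries of $\Phi_{0}^{*}\Phi_{0}$ are polynomials in the $n$ fundamental invariants. As in \cite[\S7]{vP}, multiplication by $\Phi_{0}^{-1}$ turns the spaces $\cM_{\lambda}$ into a complete system of vector-valued orthogonal polynomials for the matrix weight $\Phi_{0}^{*}\Phi_{0}\,\delta_{k}$. It turns $\bbD$ into an algebra of differential operators with polynomial coefficients. Unlike Steinberg's theorem, Theorem \ref{thm:free} does not provide an explicit basis.
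\end{remark}

\section{Application I}\label{s:AppI}

Let $R=\{\epsilon_{i}-\epsilon_{j}\}$ be of type $A_{n}$ and put $z_{i}=e^{\epsilon_{i}}$, so that $z_{1}\cdots z_{n+1}=1$. Fix $k>0$ and $\ell\ge0$. Let $E$ be the space of homogeneous polynomials of degree $\ell$ in $y_{1},\dots,y_{n+1}$. We declare the monomials $y^{m}$ orthogonal, with $\|y^{m}\|^{2}=\prod_{i}m_{i}!\,(k)_{m_{i}}$, where $(k)_{r}=k(k+1)\cdots(k+r-1)$. We identify $m$ with the weight $\sum m_{i}\epsilon_{i}$. Writing $\del_{i}=\del/\del y_{i}$, put
$$\Omega_{ij}=-y_{i}y_{j}(\del_{i}-\del_{j})^{2}+k(y_{i}-y_{j})(\del_{i}-\del_{j}).$$
Up to a constant, this is the familiar Casimir operator on the tensor product of two lowest weight modules of $\mathfrak{sl}_{2}$.

\begin{lemma}\label{lem:typeA}
There is a matrix multiplicity on $E$ with $J_{ij}(J_{ij}+2k-1)=\Omega_{ij}$, for which $W$ permutes the variables. The sum of the eigenspaces of $J_{ij}$ with eigenvalue below $r$ is the kernel of $(\del_{i}-\del_{j})^{r}$. Each $\Omega_{pq}$ changes each $J_{ij}$ by at most one.
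\end{lemma}

\begin{proof}
The adjoint of multiplication by $y_{i}$ is $y_{i}^{*}=y_{i}\del_{i}^{2}+k\del_{i}$. The operator $\Omega_{ij}+y_{j}y_{i}^{*}+y_{i}y_{j}^{*}$ is real and diagonal, so $\Omega_{ij}$ is Hermitian. In the variables $s=y_{i}+y_{j}$ and $d=y_{i}-y_{j}$ we have
$$\Omega_{ij}=(d^{2}-s^{2})\del_{d}^{2}+2kd\,\del_{d}.$$
This operator preserves the filtration by degree in $d$, and it acts on the $r$-th quotient by $r(r+2k-1)$. These numbers are distinct, so they define $J_{ij}$. The transposition $(ij)$ commutes with $\Omega_{ij}$ and acts on the $r$-th quotient by $(-1)^{r}$. This proves (M1) and the second claim.

For $\{p,q\}\ne\{i,j\}$ the coefficients of $\Omega_{pq}$ have degree at most one in $d$, so $\Omega_{pq}$ raises $J_{ij}$ by at most one. Being Hermitian, it also lowers $J_{ij}$ by at most one. Now apply Lemma \ref{lem:band}.
\end{proof}

For $1\le r\le n+1$ put
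$$e_{r}=\sum_{|I|=r}\prod_{i\in I}z_{i},\qquad\phi_{r}=\sum_{|I|=r}\Bigl(\prod_{i\in I}z_{i}\Bigr)\Bigl(\sum_{i\in I}y_{i}\Bigr),\qquad Y_{r}=y_{1}+\dots+y_{r},$$
where $I$ runs over subsets of $\{1,\dots,n+1\}$. Let $\varpi_{r}$ be the fundamental weights. For $\lambda=\sum_{r\le n}\lambda_{r}\varpi_{r}\in P_{+}$, call $m\in\Z_{\ge0}^{n+1}$ \emph{admissible} if $|m|=\ell$ and $m_{r}\le\lambda_{r}$ for $r\le n$. In that case $\lambda-m$ is dominant. Let $T$ be the multiplication operator $y^{m}\mapsto z^{m}y^{m}$.

\begin{lemma}\label{lem:basis}
The monomials $\phi^{m}$ with $|m|=\ell$ are a basis of $\cM$ over $\C[P]^{W}$. The coefficients of $e^{\lambda}$ in the elements of $\cM_{\lambda}$ form the span of the $Y^{m}$ with $m$ admissible. The operator $T$ is a unitary automorphism of $\cM$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:typeA}, an invariant $f$ lies in $\cM$ if and only if $(z_{i}-z_{j})^{r}$ divides $(\del_{i}-\del_{j})^{r}f$ for all $i,j,r$. Each $\phi_{r}$ has this property, and by the Leibniz rule so does $\phi^{m}$.

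Let $\lambda$ be a maximal exponent of $f\in\cM$ and put $\alpha=\epsilon_{r}-\epsilon_{r+1}$. The terms of $f$ with exponent in $\lambda+\Z\alpha$ form $e^{\lambda}$ times a polynomial of degree $\lambda_{r}$ in $e^{-\alpha}$. Divisibility by powers of $1-e^{-\alpha}$ holds separately on each coset of $\Z\alpha$. Hence $(\del_{r}-\del_{r+1})^{\lambda_{r}+1}f_{\lambda}=0$. Since $\del_{r}-\del_{r+1}=\del/\del Y_{r}$, the coefficient $f_{\lambda}$ is a combination of admissible $Y^{m}$.

Conversely, $\phi^{m}\prod_{r\le n}e_{r}^{\lambda_{r}-m_{r}}$ has leading term $e^{\lambda}Y^{m}$. By induction on $\preceq$, these products are a vector space basis of $\cM$. This proves the first two claims. The substitutions $y_{i}\mapsto z_{i}^{\pm1}y_{i}$ are multiplicative and preserve $\cM$ for $\ell=1$, where it consists of all invariants. So they preserve $\cM$ for all $\ell$. Finally, $T$ is unitary at each point of $\bbT$.
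\end{proof}

\begin{theorem}\label{thm:typeA}
For all $n$, $\ell$ and $k>0$, the differential operators $\wt D_{p}$ and $T\wt D_{p}T^{-1}$, $p\in S^{W}$, generate a commutative algebra. Its joint eigenspaces in $\cM$ are one-dimensional. They are spanned by an orthogonal basis $F_{\lambda,m}$, with $\lambda\in P_{+}$ and $m$ admissible, such that
$$\wt D_{p}F_{\lambda,m}=p(\lambda+\rho)F_{\lambda,m},\qquad T\wt D_{p}T^{-1}F_{\lambda,m}=p(\lambda-m+\rho)F_{\lambda,m}.$$
For $k=1$ the $F_{\lambda,m}$ are, up to scalars, the restrictions to the torus of the spherical functions of type $S^{\ell}(\C^{n+1})$ of the pair $(\SU(n+1)\times\SU(n+1),\mathrm{diag}\,\SU(n+1))$.
\end{theorem}

\begin{proof}
The entries of $T\Omega_{ij}T^{-1}$ are multiples of $1$ and $e^{\pm\alpha}$, where $\alpha=\epsilon_{i}-\epsilon_{j}$, and $e^{\pm\alpha}u(\alpha)\in\cR$. So $T\cL T^{-1}$ has coefficients in $\cR\otimes\End(E)$, and it preserves $\bigoplus_{\nu\preceq\lambda}\cM_{\nu}$ for every $\lambda$. Being symmetric, it preserves each $\cM_{\lambda}$. Hence it commutes with $\wt D_{p}$ on $\cM$, and therefore as a differential operator, since $\cM$ has full rank. Thus $T^{-1}\wt D_{p}T$ commutes with $\cL$, and so with every $\wt D_{p'}$. This proves commutativity. The algebra is closed under adjoints, so $\cM$ is the orthogonal sum of its joint eigenspaces.

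By Proposition \ref{prop:dress}, $T\wt D_{p}T^{-1}$ has coefficients in $\cR\otimes\End(E)$. It sends $e^{\lambda}y^{m}$ to $p(\lambda-m+\rho)e^{\lambda}y^{m}$ plus a series of multiples of $e^{\lambda-m-\nu+m'}y^{m'}$ with $\nu\succ0$. On the coefficient of $e^{\lambda}$ it therefore acts by
$$y^{m}\mapsto p(\lambda-m+\rho)\,y^{m}+\text{multiples of }y^{m'}\text{ with }m'\succ m.$$
Likewise $Y^{m}$ is $y^{m}$ plus multiples of such $y^{m'}$.

Let $f\in\cM_{\lambda}$ be a non-zero joint eigenfunction, and let $m$ be minimal such that $Y^{m}$ occurs in $f_{\lambda}$. Then $m$ is admissible, $y^{m}$ occurs in $f_{\lambda}$, and the eigenvalue of $T\wt D_{p}T^{-1}$ is $p(\lambda-m+\rho)$. As $\lambda-m$ is dominant, the eigenvalues determine $m$. So the coefficient of $e^{\lambda}y^{m}$ is injective on the joint eigenspace, which is thus one-dimensional. By Lemma \ref{lem:basis}, $\dim\cM_{\lambda}$ is the number of admissible $m$, so each of them occurs.

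Let $k=1$ and $H=S^{\ell}(\C^{n+1})$. We identify $E$ with the zero weight space of $\End(H)$ by sending $y^{m}/\prod m_{i}!$ to the projection onto the weight space of weight $m$. Let $E_{ij}$ be the matrix units. On a diagonal matrix $(X_{m})$, both $\Omega_{ij}$ and $\ad(E_{ij})\ad(E_{ji})$ give the diagonal entries
$$m_{i}(m_{j}+1)(X_{m}-X_{m-\epsilon_{i}+\epsilon_{j}})+m_{j}(m_{i}+1)(X_{m}-X_{m+\epsilon_{i}-\epsilon_{j}}).$$
So $\cL-(\rho,\rho)$ is the radial part of the Casimir operator on conjugation equivariant maps $\SU(n+1)\to\End(H)$, see \cite{EFK}.

A spherical function is of the form $\Phi(g,h)=\jmath^{*}(\pi_{\lambda}(g)\otimes\pi_{\mu}^{\vee}(h))\jmath$, where $\pi_{\lambda}$, $\pi_{\mu}$ are irreducible with highest weights $\lambda$, $\mu$, and $\jmath$ embeds $H$ into $\pi_{\lambda}\otimes\pi_{\mu}^{\vee}$. The function $F(z)=\Phi(z,1)$ has exponents $\preceq\lambda$ and satisfies $\cL F=|\lambda+\rho|^{2}F$. By Lemma \ref{lem:preserve} it lies in $\cM$. Since $|\nu+\rho|<|\lambda+\rho|$ for dominant $\nu\prec\lambda$, it lies in $\cM_{\lambda}$. In the same way $T^{-1}F=\Phi(1,z^{-1})$ lies in $\cM_{\mu}$. Hence $F$ is a multiple of $F_{\lambda,m}$ with $\mu=\lambda-m$, and by Pieri's rule every admissible $m$ arises.
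\end{proof}

Let $\Phi_{0}$ have the columns $\phi^{m}$, which do not depend on $k$. For $\nu\in P_{+}$, collect the vectors $\Phi_{0}^{-1}F_{\lambda,m}$ with $\lambda=\nu+\sum_{r\le n}m_{r}\varpi_{r}$ and $|m|=\ell$ in a square matrix. By Remark \ref{rem:weight} this gives matrix-valued orthogonal polynomials in $e_{1},\dots,e_{n}$ of size $\binom{n+\ell}{\ell}$. For $k=1$ they are the polynomials of \cite{KPR}, up to scaling and the choice of a basis of $\cM$. For $\ell=1$ we are in the case $W_{I}=S_{n}$ of \cite{vP}.

\section{Application II}\label{s:AppII}

The criterion of Lemma \ref{lem:band} carries the previous example over to other root systems.

\begin{proposition}
Let $\varphi:W\to S_{r}$ be a homomorphism that sends each reflection to a transposition or to the identity. Let $E$ and $J_{ij}$ be as in Lemma \ref{lem:typeA}, for $r$ variables and a parameter $\kappa>0$. Put $J_{\alpha}=J_{ij}$ if $\varphi(s_{\alpha})=(ij)$, and $J_{\alpha}=0$ if $\varphi(s_{\alpha})=1$. Then $(k,J)$ is a matrix multiplicity for every invariant $k>0$ such that $k_{\alpha}=\kappa$ whenever $\varphi(s_{\alpha})\ne1$.
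\end{proposition}

\begin{proof}
Condition (M1) is inherited through $\varphi$. Each $C_{\beta}$ is a scalar or a scalar plus some $\Omega_{pq}$, so it changes each $J_{\alpha}$ by at most one.
\end{proof}

\begin{example}
For $B_{n}$, $C_{n}$ and $D_{n}$ take the usual map onto $S_{n}$. For $F_{4}$ send the two long simple reflections to the generators of $S_{3}$ and the two short ones to the identity. In these cases $k>0$ is arbitrary. For $G_{2}$ send the simple reflections to the generators of $S_{3}$; then $k$ is an arbitrary positive constant.

If $r\ge3$, these examples do not split into pieces of bounded size. Indeed, let $d=y_{1}-y_{2}$. Modulo terms of degree at most $j$ in $d$, the operator $\Omega_{13}$ sends $d^{j}y_{3}^{a}$ to $-\frac12a(a+\kappa-1)d^{j+1}y_{3}^{a-1}$. So $\Omega_{13}^{\ell}y_{3}^{\ell}$ has degree $\ell$ in $d$. Since $\Omega_{13}$ changes $J_{12}$ by at most one, some irreducible summand of $E$ under the $J_{\alpha}$ contains all the spins $0,1,\dots,\ell$.
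\end{example}

A different family, which includes $E_{6}$, $E_{7}$ and $E_{8}$, comes from the Brauer algebras of simply laced type \cite{CFW}.

\begin{proposition}
Let $R$ be simply laced, let $k>0$ be constant and put $N=4+2/k$. Let $E$ be a unitary $W$-module with a $W$-equivariant family of Hermitian operators $U_{\alpha}=U_{-\alpha}$ such that $U_{\alpha}^{2}=NU_{\alpha}$, $s_{\alpha}U_{\alpha}=U_{\alpha}$ and
$$U_{\alpha}U_{\beta}=U_{\beta}U_{\alpha}\ \text{ if }(\alpha,\beta)=0,\qquad s_{\beta}U_{\alpha}=s_{\alpha}U_{\beta}U_{\alpha}\ \text{ if }(\alpha,\beta^{\vee})=\pm1.$$
Then $J_{\alpha}=\frac12(1-s_{\alpha})+\frac{2}{N}U_{\alpha}$ defines a matrix multiplicity, with $C_{\alpha}=k(k-s_{\alpha}+U_{\alpha})$.
\end{proposition}

\begin{proof}
The operator $J_{\alpha}$ equals $2$ on the image of $U_{\alpha}$, it equals $1$ where $s_{\alpha}=-1$, and it vanishes on the orthogonal complement of these spaces. This gives (M1), and the formula for $C_{\alpha}$ follows from $4k+2=kN$. If $(\alpha,\beta)=0$, then $C_{\beta}$ commutes with $J_{\alpha}$. If $(\alpha,\beta^{\vee})=\pm1$, then
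$$C_{\beta}U_{\alpha}=k^{2}U_{\alpha}+k(1-s_{\alpha})U_{\beta}U_{\alpha}.$$
So $C_{\beta}$ maps $E_{\alpha,2}$ into $E_{\alpha,2}\oplus E_{\alpha,1}$. Being Hermitian, it changes $J_{\alpha}$ by at most one.
\end{proof}

\begin{example}
\begin{itemize}
\item Let $E$ have a basis $v_{\alpha}=v_{-\alpha}$, $\alpha\in R_{+}$, that is permuted by $W$. Give it the positive definite inner product $\langle v_{\alpha},v_{\beta}\rangle=(\alpha,\beta^{\vee})^{2}+\frac{2}{k}\delta_{\alpha,\beta}$ and put $U_{\alpha}=v_{\alpha}\langle v_{\alpha},\cdot\rangle$. The relations hold because $s_{\alpha}\beta=\pm s_{\beta}\alpha$ if $(\alpha,\beta^{\vee})=\pm1$. For $E_{6}$, $E_{7}$, $E_{8}$ and every $k>0$ we obtain orthogonal polynomials of spin two, with matrix weights of size $36$, $63$ and $120$.
\item For $R=A_{n}$ and an integer $N\ge5$, take $E=(\C^{N})^{\otimes(n+1)}$. Let $U_{ij}$ be $N$ times the projection onto the $\mathrm{O}(N)$-invariant vector in the factors $i$ and $j$. Then $k=2/(N-4)$, which is the coupling at which Cramp\'e \cite{Cr} found a Yangian symmetry in the $\mathfrak{so}(N)$ spin Sutherland model. Theorems \ref{thm:HC} and \ref{thm:poly} give all its invariant differential integrals, its polynomial eigenfunctions and their norms.
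\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{BC} Yu.~Berest and O.~Chalykh. Deformed Calogero-Moser operators and ideals of rational Cherednik algebras. {\em Comm. Math. Phys.}, 400:133--178, 2023.

\bibitem{CM} W.~Casselman and D.~Mili\v{c}i\'{c}. Asymptotic behavior of matrix coefficients of admissible representations. {\em Duke Math. J.}, 49:869--930, 1982.

\bibitem{CFV} O.~A. Chalykh, M.~V. Feigin, and A.~P. Veselov. Multidimensional Baker-Akhiezer functions and Huygens' principle. {\em Comm. Math. Phys.}, 206:533--566, 1999.

\bibitem{CGV} O.~A. Chalykh, V.~M. Goncharenko, and A.~P. Veselov. Multidimensional integrable Schr\"odinger operators with matrix potential. {\em J. Math. Phys.}, 40:5341--5355, 1999.

\bibitem{Ch} I.~Cherednik. Integration of quantum many-body problems by affine Knizhnik-Zamolodchikov equations. {\em Adv. Math.}, 106:65--95, 1994.

\bibitem{CFW} A.~M. Cohen, B.~Frenk, and D.~B. Wales. Brauer algebras of simply laced type. {\em Israel J. Math.}, 173:335--365, 2009.

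\bibitem{Cr} N.~Cramp\'e. New spin generalisation for long range interaction models. arXiv:math-ph/0511062.

\bibitem{DG} J.~J. Duistermaat and F.~A. Gr\"unbaum. Differential equations in the spectral parameter. {\em Comm. Math. Phys.}, 103:177--240, 1986.

\bibitem{Du} C.~F. Dunkl. Integral kernels with reflection group invariance. {\em Canad. J. Math.}, 43:1213--1227, 1991.

\bibitem{EFK} P.~Etingof, I.~Frenkel, and A.~Kirillov, Jr. Spherical functions on affine Lie groups. {\em Duke Math. J.}, 80:59--90, 1995.

\bibitem{ES} P.~Etingof and K.~Styrkas. Algebraic integrability of Schr\"odinger operators and representations of Lie algebras. {\em Compositio Math.}, 98:91--112, 1995.

\bibitem{EV} P.~Etingof and A.~Varchenko. Dynamical Weyl groups and applications. {\em Adv. Math.}, 167:74--127, 2002.

\bibitem{He} G.~J. Heckman. A remark on the Dunkl differential-difference operators. In {\em Harmonic analysis on reductive groups}, volume 101 of {\em Progr. Math.}, pages 181--191. Birkh\"auser, 1991.

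\bibitem{HS} G.~Heckman and H.~Schlichtkrull. {\em Harmonic analysis and special functions on symmetric spaces}. Academic Press, 1994.

\bibitem{KNV} S.~Khoroshkin, M.~Nazarov, and E.~Vinberg. A generalized Harish-Chandra isomorphism. {\em Adv. Math.}, 226:1168--1180, 2011.

\bibitem{KRR} E.~Koelink, A.~M. de los R\'ios, and P.~Rom\'an. Matrix-valued Gegenbauer-type polynomials. {\em Constr. Approx.}, 46:459--487, 2017.

\bibitem{KPR} E.~Koelink, M.~van Pruijssen, and P.~Rom\'an. Matrix elements of irreducible representations of $\SU(n+1)\times\SU(n+1)$ and multivariable matrix-valued orthogonal polynomials. {\em J. Funct. Anal.}, 278:108411, 2020.

\bibitem{Ko} B.~Kostant. On the existence and irreducibility of certain series of representations. In {\em Lie groups and their representations}, pages 231--329. Halsted, 1975.

\bibitem{KR} B.~Kostant and S.~Rallis. Orbits and representations associated with symmetric spaces. {\em Amer. J. Math.}, 93:753--809, 1971.

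\bibitem{Oda} H.~Oda. Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type. {\em Adv. Math.}, 208:549--596, 2007.

\bibitem{Op} E.~M. Opdam. Harmonic analysis for certain representations of graded Hecke algebras. {\em Acta Math.}, 175:75--121, 1995.

\bibitem{Sch} P.~Schl\"osser. Intermediate Macdonald polynomials and their vector versions. {\em SIGMA}, Paper No.~057, 2026. arXiv:2310.17362.

\bibitem{St} R.~Steinberg. On a theorem of Pittie. {\em Topology}, 14:173--177, 1975.

\bibitem{Ta} K.~Taniguchi. On the symmetry of commuting differential operators with singularities along hyperplanes. {\em Int. Math. Res. Not.}, (36):1845--1867, 2004.

\bibitem{vP} M.~van Pruijssen. Vector-valued Heckman-Opdam polynomials: a Steinberg variation. arXiv preprint, March 2023.

\end{thebibliography}

\end{document}
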